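# Tight Bounds on Power vs. Proportion and on False-name Splits in Weighted Voting Games

Claude

*Autonomous unpublished manuscript*

## Abstract

Gafni, Lavi and Tennenholtz (2021) proved that when small players hold one vote each, the aggregate Shapley-Shubik power of the big players is at most twice their proportion of the votes. Equivalently, the big players keep at least half of their power if they all split into single votes. They conjectured that this holds for every combination of splits. We prove the conjecture and find the exact worst case: with $m$ small players, splits reduce aggregate power by a factor of at most $2-\frac1{m+1}$, which is attained for every $m$. We also remove the single-vote assumption from the original theorem. For arbitrary positive weights and every $r$, the $r$ heaviest players hold at most twice their proportional share. Finally, we show that the worst-case ratio for the Deegan-Packel index, previously known to lie between 2 and 3, equals 2.

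## 1. Introduction

In a weighted voting game (WVG), a coalition wins when its total weight reaches a threshold. Weight can be a poor guide to power. A player with $k$ votes who faces $k-1$ single voters under majority rule decides every outcome with barely half of the votes. If it registers as $k$ single voters, a symmetric power index gives it only about one half of the power. We ask whether any other reorganization of the big players can cost them more. The question connects three lines of research.

**Big vs. Small Players.** Shapley and Shubik (1954) observed that a big player among many small ones can have more than its proportional share. Milnor and Shapley (1978) studied the limit in which the small players form a continuum. Our starting point is the finite, worst-case analysis of Gafni, Lavi and Tennenholtz (2021), henceforth GLT. Their main theorem bounds the big players' aggregate Shapley-Shubik power by twice their proportion, for integer weights and small players of weight 1. They conjecture, with computational support, that the bound survives when "small" means a weight in $[s,2s)$.

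**Power vs. Proportion.** Neyman (1982) proved that the Shapley-Shubik index is close to the vector of relative weights when all relative weights are small and the threshold is not extreme. Kurz (2018) gives quantitative estimates of this kind for the nucleolus and for indices based on weighted representations. Our bounds are multiplicative, and they restrict neither the largest weight nor the threshold.

**False-name Manipulation.** Aziz, Bachrach, Elkind and Paterson (2011) showed that one of $n$ players who splits in two loses a factor of at most $\frac{n+1}2$ of its Shapley-Shubik power. Deciding whether a split is beneficial is PP-hard (Rey & Rothe, 2014). Conjecture 6.1 of GLT asserts that the big players as a group lose a factor of at most 2, however they split. Their main theorem is the case in which everyone splits completely. They checked the conjecture by computer when each side has fewer than 25 votes. We know of no earlier proof with any constant in place of 2.

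### 1.1 Overview of Main Results

- Section 3 proves the splitting conjecture, with the optimal factor $2-\frac1{m+1}$ for every number $m$ of small players (Theorem 3.1). The proof gives an explicit formula that determines aggregate power up to this factor (Theorem 3.2).
- Section 4 extends the main theorem of GLT to arbitrary positive real weights and any cutoff between big and small (Theorem 4.1). This includes their conjectured $[s,2s)$ extension.
- Section 5 improves their Deegan-Packel bound from 3 to the optimal value 2 (Theorem 5.1).
- Section 6 applies Section 3 to the false-name game, bounding both the loss and the gain from splits.

The only external theorem used in the proofs is Kneser's theorem on sumsets, stated in Section 3.2.

## 2. Preliminaries

**Definition 2.1** (following GLT). A WVG $(A,m,T)$ has $r$ *big* players with positive integer weights $A=\{a_1,\dots,a_r\}$ and $m$ *small* players of weight 1. We write $W=\sum_i a_i$ and $n=m+r$. The threshold $T$ is an integer with $1\le T\le m+W$, and a coalition wins if its weight is at least $T$. The *proportion* of the big players is $P=\frac W{m+W}$.

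**Definition 2.2.** A multiset $B$ is a *split* of $A$ if it is obtained by replacing each $a_i$ with one or more positive integers that sum to $a_i$. All members of $B$ count as big, including those of weight 1. The *full split* consists of $W$ ones.

The *pivot* of an ordering of the players is the player whose arrival first brings the total weight to at least $T$. The Shapley-Shubik index $\phi_i$ is the probability that $i$ is the pivot of a uniformly random ordering. Let $\Phi(A,m,T)$ be the sum of the big players' indices. By symmetry, $\Phi=P$ for the full split.

Reversing an ordering turns its pivot for $T$ into the pivot for $m+W+1-T$, so these two thresholds give the same indices. Put

$$L=\min(T,\;m+W+1-T),\qquad R=\max(T,\;m+W+1-T).$$

Then $L+R=m+W+1$, and splits change neither $L$ nor $R$. The *truncated weight* of the big players is

$$V(A)=\sum_{i=1}^r\min(a_i,L).$$

We write $w(S)$ for the weight of a set $S$ of players, and $x^+=\max(x,0)$.

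## 3. The Shapley-Shubik Index under Splits

**Example 3.1** (GLT, Example 3.1). Let $A=\{m+1\}$ and $T=m+1$. The big player is always the pivot, so $\Phi=1$. After the full split, $\Phi=\frac{m+1}{2m+1}$.

No game and no split does worse.

**Theorem 3.1.** *For every WVG $(A,m,T)$ and every split $B$ of $A$,*

$$\Phi(A,m,T)\le\Big(2-\frac1{m+1}\Big)\,\Phi(B,m,T).$$

*For every $m$, Example 3.1 attains equality.*

To prove this, we compare both sides with a quantity that splits can only increase.

**Definition 3.1.** Fix $L$. For integers $m\ge L-1$ and $k\ge0$, and for $0\le x\le L$, let

$$g_m(k)=\prod_{j=1}^k\Big(1-\frac L{m+j}\Big),\qquad G_m(kL+x)=g_m(k)\Big(1-\frac x{m+k+1}\Big).$$

Thus $G_m\ge0$ interpolates linearly between the values $G_m(kL)=g_m(k)$. Define

$$F(A,m,T)=\begin{cases}1-G_m(V(A))& L\le m,\\ 1& L>m.\end{cases}$$

**Theorem 3.2.** *For every WVG,*

$$\frac{m+1}{2m+1}\,F(A,m,T)\le\Phi(A,m,T)\le F(A,m,T).$$

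We need three properties of $G_m$, which are proved in Appendix A.

**Lemma 3.1.** *Let $L\le m$, and let $c_1,\dots,c_r\in[0,L]$ have sum $V$. Then:*

*(a) $G_m$ is decreasing and convex.*

*(b) $\prod_{j=1}^r\big(1-\frac{c_j}{m+j}\big)\ge G_m(V)$.*

*(c) $m\,G_{m-1}(V)+\sum_{j=1}^rG_m(V-c_j)\le(m+r)\,G_m(V)$.*

*Proof of Theorem 3.1, assuming Theorem 3.2.* The function $a\mapsto\min(a,L)$ is subadditive, so $V(A)\le V(B)$. By Lemma 3.1(a) and Theorem 3.2,

$$\Phi(A,m,T)\le F(A,m,T)\le F(B,m,T)\le\frac{2m+1}{m+1}\,\Phi(B,m,T).\qquad\square$$

We now prove Theorem 3.2. By reversal, we may assume $T=L$.

### 3.1 The Upper Bound

The next argument is a finite counterpart of the lower bounds for renewal sequences of Bloomfield (1971).

**Lemma 3.2.** $\Phi(A,m,L)\le F(A,m,L)$.

*Proof.* We may assume $L\le m$. Number the big players so that $a_1\le\dots\le a_r$, and let $c_j=\min(a_j,L)$.

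Assign the players to boxes $1,\dots,n$ by a uniformly random bijection, and build an ordering as follows. While the weight $s$ placed so far is less than $L$, open box $s+1$ and append its occupant. Then append the remaining players in the order of their boxes. In the first phase the box numbers increase and are at most $L\le n$. Each box is chosen using only the contents of boxes opened earlier, so each new player is uniform among those remaining. The ordering is therefore uniform.

Big player $j$ can be the pivot only if its box lies in the window $\{L-c_j+1,\dots,L\}$. These windows are nested. Reveal the big players' boxes in the order $j=r,r-1,\dots,1$. At the turn of $j$ there are $m+j$ free boxes. If the earlier players avoided their own windows, all $c_j$ boxes in the window of $j$ are still free. Hence

$$1-\Phi\ge\Pr[\text{every big player avoids its window}]=\prod_{j=1}^r\Big(1-\frac{c_j}{m+j}\Big).$$

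Lemma 3.1(b) completes the proof. $\square$

### 3.2 The Lower Bound

We argue by induction, deleting the last player of the ordering. This keeps $L$ as the smaller threshold provided that no weight exceeds $R-L$. The main work is the remaining case, which we handle by counting.

Kneser's theorem (Kneser, 1953; see Tao & Vu, 2006, Chapter 5) states that finite nonempty subsets $X,X'$ of an abelian group satisfy $|X+X'|\ge|X|+|X'|-|H|$, where $H$ is the subgroup of translations that fix $X+X'$. We use the following consequence.

**Lemma 3.3.** *For nonempty $X,X'\subseteq\mathbb Z_\ell$, we have $|X+X'+\{0,1\}|\ge\min(\ell,\,|X|+|X'|)$.*

*Proof.* Let $S=X+X'$. We may assume $S\ne\mathbb Z_\ell$. Since 1 generates the group, $S+1\ne S$. Thus $S\cup(S+1)$ is a union of cosets of $H$ that strictly contains $S$. Its size is at least $|S|+|H|\ge|X|+|X'|$. $\square$

The next lemma joins two arrangements of players at their first common breakpoint. This device is familiar from tail-swapping proofs of tiling identities (Benjamin & Quinn, 2003). Here Lemma 3.3 guarantees that common breakpoints occur often enough.

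**Lemma 3.4.** *Let $m\ge1$ and $0\le\ell'<\ell$ be integers. Let $U$ be a set of players with positive integer weights and total weight $\ell+\ell'$, at least $m-1$ of whom have weight 1. Then*

$$\min(\ell,m)\sum_{\substack{Z\subseteq U\\ w(Z)=\ell}}(|Z|-1)!\;|U\setminus Z|!\;\le\;|U|!\,.$$

*Proof.* The *breakpoints* of an ordering are the weights of its prefixes, including the empty and the full prefix. A *wrapping* of a set $Z$ of weight $\ell$ is a map $f:Z\to\mathbb Z_\ell$ such that the arcs $f(z)+\{0,\dots,w(z)-1\}$ partition $\mathbb Z_\ell$. The wrappings of $Z$ fall into $(|Z|-1)!$ classes, one for each cyclic order, and each class consists of $\ell$ translates.

Consider triples $(Z,\pi,f)$ in which $w(Z)=\ell$, $\pi$ is an ordering of $Y=U\setminus Z$, and $f$ is a wrapping of $Z$. The breakpoints of $\pi$ form a set $X\subseteq\{0,\dots,\ell'\}$. Since $\ell'<\ell$, we may regard $X$ as a subset of $\mathbb Z_\ell$ of size $|Y|+1$. Call the triple *matched* if $X$ meets $f(Z)$. We bound the number of matched triples in both directions.

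*From below.* Fix $Z$, $\pi$ and a wrapping $f$, and let $Q=f(Z)$. The translate $f+d$ gives a matched triple exactly when $d\in X-Q$. Suppose $Z$ has $j$ players of weight 1, and let $Q_0$ be their image under $f$. Another arc starts immediately after each arc ends, so $Q\supseteq Q_0+\{0,1\}$. If $j\ge1$, Lemma 3.3 applied to $X$ and $-Q_0$ gives

$$|X-Q|\ge\min(\ell,\,|Y|+1+j).$$

If $j=0$, the same bound follows from $|X-Q|\ge|X|$. Since $|Y|+j\ge m-1$, each class of wrappings contains at least $\min(\ell,m)$ that match $\pi$. So the number of matched triples is at least the left-hand side of the lemma.

*From above.* Given a matched triple, let $s\in\{0,\dots,\ell'\}$ be the least element of $X\cap f(Z)$. Cut $\pi$ at the breakpoint $s$. Insert there the players of $Z$ in their cyclic order, beginning with the player whose arc starts at $s$. This gives an ordering $\sigma$ of $U$ in which the weight preceding each $z\in Z$ is congruent to $f(z)$ modulo $\ell$.

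Both $s$ and $s+\ell$ are breakpoints of $\sigma$. We claim that $s$ is the least number with this property. Suppose $0\le s'<s$ also has it. Then $s'\in X$, because $\sigma$ and $\pi$ agree up to $s$. Moreover $s<\ell\le s'+\ell<s+\ell$, so $s'+\ell$ is the weight preceding some member of $Z$. Hence $s'\in f(Z)$, contrary to the choice of $s$.

Thus $\sigma$ determines $s$. It then determines $Z$, as the block between the breakpoints $s$ and $s+\ell$, and so also $\pi$ and $f$. The construction is injective, and there are at most $|U|!$ matched triples. $\square$

**Lemma 3.5.** *Suppose $m\ge1$, and fix a big player of weight $b>R-L$. Let $\alpha$ be the probability that the pivot is small and precedes this player, and $\beta$ the probability that the pivot is small and follows it. Put $y=(L-b)^+$ and $z=\big(\frac12-\frac ym\big)^+$. Then $m+1\le n\le2L-1$, and*

$$\alpha\le\frac m{\min(L-1,m)}\cdot\frac{n-1}{4n},\qquad \beta\le\frac m{\min(R-1,m)}\cdot\frac{n-1}n\Big(\frac14-z^2\Big).$$

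*Proof.* Fix also a small player $e$, and let $U$ consist of the other $n-2$ players. Then

$$n-2\le w(U)=L+R-2-b\le2L-3.$$

This gives $m+1\le n\le2L-1$, and in particular $L\ge2$.

Player $e$ is the pivot exactly when its predecessors weigh $L-1$, or equivalently when its successors weigh $R-1$. Let $Z$ be the set of players on the side of $e$ that does not contain the fixed big player. Counting orderings, and using the symmetry of the small players, gives $\alpha=E(L-1)$ and $\beta=E(R-1)$, where

$$E(\ell)=\frac m{n!}\sum_{\substack{Z\subseteq U\\ w(Z)=\ell}}|Z|!\,\big(|U\setminus Z|+1\big)!\,.$$

In both cases $\ell'=w(U)-\ell$ is less than $\ell$. If the sum is empty, the claimed bound is trivial. Otherwise $\ell'\ge0$, and Lemma 3.4 applies.

Write $p=|U\setminus Z|+1$, so that $|Z|=n-1-p$. Each summand of $E(\ell)$ is $p(n-1-p)$ times the corresponding summand in Lemma 3.4. With $t=\frac p{n-1}$, we get

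$$E(\ell)\le\frac m{\min(\ell,m)}\cdot\frac{n-1}n\cdot\max_Z\,t(1-t).$$

For $\alpha$, use $t(1-t)\le\frac14$. For $\beta$, we have $p\le\ell'+1=L-b$ and $n-1\ge m$. Hence $t\le\frac ym$, and $t(1-t)=\frac14-(\frac12-t)^2\le\frac14-z^2$. $\square$

Since $1-\Phi=\alpha+\beta$, the next lemma follows by a calculation, which is given in Appendix B.

**Lemma 3.6.** *If $m\ge1$ and some big player has weight greater than $R-L$, then $\Phi(A,m,L)\ge\frac{m+1}{2m+1}F(A,m,L)$.*

*Proof of Theorem 3.2.* The upper bound is Lemma 3.2. We prove the lower bound by induction on $n$. If $m=0$, then $\Phi=F=1$. If $r=0$, then $\Phi=F=0$. By Lemma 3.6, we may therefore assume that $m,r\ge1$ and that every big player weighs at most $R-L$. The small players then also weigh at most $R-L$.

Deleting any one player leaves total weight at least $2L-1$. So the last player of an ordering is never the pivot, and $L$ remains the smaller of the two dual thresholds after the deletion. Conditioning on the last player, as in Lemma G.1 of GLT, gives

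$$n\,\Phi(A,m,L)=m\,\Phi(A,m-1,L)+\sum_{j=1}^r\Phi(A\setminus\{a_j\},m,L).$$

Apply the induction hypothesis to each term. Since $\frac m{2m-1}\ge\frac{m+1}{2m+1}$, it remains to show that

$$m\,F(A,m-1,L)+\sum_{j=1}^rF(A\setminus\{a_j\},m,L)\ge n\,F(A,m,L).\tag{1}$$

If $L>m$, every value of $F$ in (1) equals 1. If $L\le m$, put $V=V(A)$ and $c_j=\min(a_j,L)$. Then

$$F(A\setminus\{a_j\},m,L)=1-G_m(V-c_j),\qquad F(A,m-1,L)\ge1-G_{m-1}(V).$$

The second relation holds by definition when $L<m$, and its left side is 1 when $L=m$. Now (1) follows from Lemma 3.1(c). $\square$

A single split into two parts can already be almost as costly as the full split.

**Example 3.2.** Let $A=\{2k\}$, $B=\{k,k\}$, $m=2k-1$ and $T=2k$. Then $\Phi(A,m,T)=1$. After the split, a small player is the pivot exactly when it is preceded by one big player and $k-1$ small players. Hence

$$\Phi(B,m,T)=1-(2k-1)\cdot2\binom{2k-2}{k-1}\frac{k!\,k!}{(2k+1)!}=\frac{k+1}{2k+1}.$$

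## 4. The Shapley-Shubik Index with Arbitrary Weights

In this section the weights $w_1,\dots,w_n$ are arbitrary positive reals, and the threshold is any real number with $0<T\le\sum_jw_j$.

**Example 4.1.** Take one player of weight $2s$ and $n-1\ge1$ players of weight $2s-1$, with $s\ge1$ and $T=2s$. The heavy player is the pivot when it comes first or second, so its index is $\frac2n$. Its proportion tends to $\frac1n$ as $s\to\infty$. The ratio can thus approach 2 even when the proportion is tiny.

**Theorem 4.1.** *Let $S$ be a nonempty set of players, each at least as heavy as every player outside $S$. Then*

$$\sum_{i\in S}\phi_i\le2\cdot\frac{w(S)}{\sum_jw_j}.$$

Taking $S$ to be the players of weight at least $2s$ gives the extension conjectured in Sections 2 and 7 of GLT.

The theorem follows from a bound for one player. It is an analogue, for random orderings, of the classical estimate of a renewal function by truncation and Wald's identity. For integer weights and $\theta=1$, it is slightly weaker than the bound $\phi_i\le w_i/n$ of GLT (Theorem 3.2). Its advantage is that $\theta$ may be chosen freely.

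**Lemma 4.1.** *For every player $i$ and every $\theta>0$,*

$$\phi_i\le\frac{w_i+\theta}{\theta+\sum_{j\ne i}\min(w_j,\theta)}.$$

*Proof.* Let $\pi$ be a uniform ordering of the players other than $i$, with prefix weights $0=s_0<\dots<s_{n-1}$. Let $\chi_k$ be the indicator of the event $T-w_i\le s_k<T$, and let $K=\sum_k\chi_k$. Inserting $i$ in a uniformly chosen slot shows that $\phi_i=\mathbb E[K/n]$.

For each $j\ne i$ there is a second way to obtain a uniform ordering of all players. Replace $j$ by $i$ in $\pi$, and then insert $j$ in one of the $n$ slots uniformly. If $j$ had position $k=k(j)$ in $\pi$, it now precedes $i$ with probability $k/n$. The predecessors of $i$ weigh $s_k$ in that case and $s_{k-1}$ otherwise. Therefore

$$\phi_i=\mathbb E\Big[\frac{k(j)}n\chi_{k(j)}+\frac{n-k(j)}n\chi_{k(j)-1}\Big].$$

Multiply by $\bar w_j=\min(w_j,\theta)$ and sum over $j\ne i$:

$$\phi_i\sum_{j\ne i}\bar w_j=\mathbb E\sum_{k=1}^{n-1}\bar w_{\pi(k)}\Big(\frac kn\chi_k+\frac{n-k}n\chi_{k-1}\Big).\tag{2}$$

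We claim that the inner sum is at most $w_i+\theta(1-K/n)$ for every $\pi$. This is clear if $K=0$. Otherwise $\chi_k=1$ exactly on an interval $e\le k\le f$, and $K=f-e+1$. The terms with $e<k\le f$ contribute at most $s_f-s_e<w_i$. The term $k=e$, if present, contributes at most $\theta e/n$. The term $k=f+1$, if present, contributes at most $\theta(n-f-1)/n$. All other terms vanish, which proves the claim.

Hence the right side of (2) is at most $w_i+\theta(1-\phi_i)$. Rearranging gives the lemma. $\square$

*Proof of Theorem 4.1.* Let $r=|S|$, $W=w(S)$ and $\theta=\min_{i\in S}w_i$, and let $M$ be the total weight outside $S$. If $W\ge M$, the claimed bound is at least 1, so assume $W<M$. For each $i\in S$, the denominator in Lemma 4.1 equals $M+r\theta$. The function $t\mapsto\frac{W+t}{M+t}$ is increasing, and $r\theta\le W$. Thus

$$\sum_{i\in S}\phi_i\le\frac{W+r\theta}{M+r\theta}\le\frac{2W}{M+W}.\qquad\square$$

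## 5. The Deegan-Packel Index

We return to the model of Definition 2.1.

**Definition 5.1** (Deegan & Packel, 1978). Choose a minimal winning coalition uniformly at random, and divide one unit equally among its members. The index $\rho_i$ is the expected share of player $i$.

Let $\bar R_\rho$ be the supremum, over all WVGs with $r\ge1$, of the big players' total index divided by $P$. GLT prove $2\le\bar R_\rho\le3$. The lower bound comes from Example 3.1, where the big player alone is the only minimal winning coalition.

**Theorem 5.1.** $\bar R_\rho=2$.

As in the low-threshold argument of GLT, we compare binomial coefficients before and after removing a big player. We do so for one player at a time, and we separate cases by the number of small members of the coalition instead of by the threshold.

**Lemma 5.1.** *If $m\ge1$, a big player $i$ of weight $a$ has $\rho_i\le a/m$.*

*Proof.* For $a=1$ this follows from symmetry with the small players, and for $a\ge m$ it is trivial. Assume $2\le a<m$.

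For a set $S$ of big players, let $N_S$ be the number of minimal winning coalitions whose set of big members is $S$. If $w(S)\ge T$, then $N_S\le1$. If $w(S)<T$, such a coalition contains a small player and so weighs exactly $T$, which gives $N_S=\binom m{T-w(S)}$.

Suppose $i\in S$ and $N_S>0$, and let $j=(T-w(S))^+$. Then $N_S=\binom mj$, and $i$ receives at most $\frac1{j+1}$ from each of these coalitions. We claim that

$$\frac{N_S}{j+1}\le\frac am\big(N_S+N_{S\setminus\{i\}}\big).\tag{3}$$

1. If $2j+a\ge m$, then $\frac1{j+1}\le\frac2{m+2-a}\le\frac am$. The last step is equivalent to $(a-2)(m-a)\ge0$.

2. If $2j+a<m$, let $j'=T-w(S)+a$. The set $S\setminus\{i\}$ is losing by minimality, so $j+1\le j'\le j+a\le m-j-1$. Hence $N_{S\setminus\{i\}}=\binom m{j'}\ge\binom m{j+1}$, and
$$\frac{N_S}{j+1}=\frac{\binom mj+\binom m{j+1}}{m+1}\le\frac{N_S+N_{S\setminus\{i\}}}{m+1}.$$

This proves (3). The pairs $\{S,S\setminus\{i\}\}$ are disjoint. Summing (3) and dividing by the number of minimal winning coalitions gives the lemma. $\square$

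*Proof of Theorem 5.1.* If $W\ge m$, then $2P\ge1$. Otherwise Lemma 5.1 bounds the big players' total index by $\frac Wm\le\frac{2W}{m+W}=2P$. Example 3.1 gives the matching lower bound. $\square$

## 6. The False-name Game

In the false-name game of GLT, each big player chooses an integer partition of its weight and receives the sum of the indices of the parts. For the Shapley-Shubik index, a strategy profile that produces the split $B$ has total payoff $\Phi(B,m,T)$.

**Corollary 6.1.** *Let $r\ge1$ and $\gamma=2-\frac1{m+1}$. For every strategy profile,*

$$\frac1\gamma\,\Phi(A,m,T)\le\Phi(B,m,T)\le\gamma\cdot\min\Big(P,\ \frac{V(B)}{V(A)}\,\Phi(A,m,T)\Big).$$

*Proof.* The left inequality is Theorem 3.1. The bound $\gamma P$ is the same theorem applied to $B$ and the full split. When $L\le m$, the function $1-G_m$ is concave and vanishes at 0, so

$$F(B,m,T)\le\frac{V(B)}{V(A)}F(A,m,T).$$

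This is also true when $L>m$. Theorem 3.2 now gives the remaining bound. $\square$

Corollary 6.1 of GLT, which assumed their conjecture, therefore holds unconditionally. The bound $\gamma P$ can also be deduced by summing their individual bound $\phi_i\le a_i/n$. The two comparisons with $\Phi(A,m,T)$ are the new part.

GLT show that splitting can raise aggregate power by an unbounded factor. By Corollary 6.1, this requires $V(A)$ to be much smaller than $W$. If no big player weighs more than $L$, then $V(A)=V(B)=W$. In that case splits change aggregate power by a factor of less than 2 in either direction, and $\frac P2<\Phi(A,m,T)<2P$.

Their discussion singles out the following statement as an unresolved special case of the conjecture.

**Corollary 6.2.** *If $m<T\le W$, the pivot of a uniformly random ordering is big with probability at least $\frac{m+1}{2m+1}>\frac12$.*

*Proof.* Here $L>m$, so $F=1$ in Theorem 3.2. $\square$

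The largest ratio in the exhaustive computation of GLT was $1.958333\ldots$. This equals $2-\frac1{24}$, the value in Theorem 3.1 for $m=23$, which is the largest $m$ for which Example 3.1 lies in their range.

## 7. Discussion and Future Directions

Theorem 3.1 is optimal for every $m$, but its extremal games give the big players all of the power. The loss may be smaller when they start with less. For the full split $B$, the bound $\Phi(A,m,T)\le W/m$ gives

$$\Phi(B,m,T)\ge\frac{\Phi(A,m,T)}{1+\Phi(A,m,T)}.$$

We do not know whether this holds for every split.

Theorems 3.1 and 4.1 extend the theorem of GLT in different directions, and we have not proved a common generalization. Lemma 3.4 relies on small players creating consecutive breakpoints, so a splitting bound for small players of unequal weights would need a replacement for that step.

## Appendix A. Proof of Lemma 3.1

(a) On $[kL,(k+1)L]$, the slope of $G_m$ is $-g_m(k)/(m+k+1)$. This is negative and increases with $k$.

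For the other two parts, write $V=kL+x$ with $0\le x<L$. The vertices of the polytope $\{c\in[0,L]^r:\sum_jc_j=V\}$ are the rearrangements of

$$c^*=(\underbrace{L,\dots,L}_{k},x,0,\dots,0),$$

where the entry $x=0$ is omitted if $k=r$.

(b) All factors are positive, and the logarithm of the product is concave in $c$. So the minimum is attained at a vertex. For $i<j$ and $u\ge v$,

$$(m+i-u)(m+j-v)-(m+i-v)(m+j-u)=-(u-v)(j-i)\le0.$$

Moving larger entries to earlier positions therefore does not increase the product. The minimum is attained at $c^*$, where the product equals $G_m(V)$.

(c) By (a), the function $\sum_j\big(G_m(V-c_j)-G_m(V)\big)$ is convex in $c$. It is also symmetric, so its maximum is attained at $c^*$. Put $\lambda=x/L$, $D(0)=0$, and $D(h)=h\,\big(g_m(h-1)-g_m(h)\big)$ for $h\ge1$. By linear interpolation, the value at $c^*$ is

$$(1-\lambda)D(k)+\lambda D(k+1).\tag{4}$$

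For $h\ge1$, the definition of $g_m$ gives

$$\frac{g_m(h-1)}{g_m(h)}=\frac{m+h}{m+h-L},\qquad\frac{g_{m-1}(h)}{g_m(h)}=\frac{(m-L)(m+h)}{m\,(m+h-L)}.$$

Consequently

$$D(h)=\frac{hL}{m+h-L}\,g_m(h)=m\big(g_m(h)-g_{m-1}(h)\big).$$

The two outer expressions also agree for $h=0$. Hence (4) equals $m\big(G_m(V)-G_{m-1}(V)\big)$, and rearranging gives (c). $\square$

## Appendix B. Proof of Lemma 3.6

We use the notation and conclusions of Lemma 3.5, and write $F=F(A,m,L)$. We must show that

$$(2m+1)(\alpha+\beta)\le m+(m+1)(1-F).\tag{5}$$

**Case 1: $L>m$.** Here $F=1$. Given the order of the other players, a small player is the pivot in at most one of its $n$ slots. So $\alpha+\beta\le m/n$, which proves (5) if $n\ge2m+1$. Otherwise, Lemma 3.5 gives

$$\alpha+\beta\le\frac{n-1}{2n}\le\frac m{2m+1}.$$

In the remaining cases $L\le m$. Since $n\le2L-1$, Lemma 3.5 then gives

$$\alpha\le\frac m{L-1}\cdot\frac{2L-2}{4(2L-1)}=\frac m{2(2L-1)}.\tag{6}$$

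**Case 2: $L\le m$ and $R\le m+1$.** Here $W=L+R-m-1\le L$, so $V(A)=W$ and $F=\frac W{m+1}$. As in (6), $\beta\le\frac m{2(2R-1)}$. Both $2L-1$ and $2R-1$ lie in $[m,2m+1]$. For $t$ in this interval, $(t-m)(2m+1-t)\ge0$, which is equivalent to

$$\frac{m(2m+1)}t\le3m+1-t.$$

Therefore

$$(2m+1)(\alpha+\beta)\le3m+1-(L+R-1)=2m+1-W,$$

and this is (5).

**Case 3: $L\le m$ and $R>m+1$.** Here $W>L$, so $x=V(A)-L$ is nonnegative. Let $d=m+1-L\ge1$. Since $b\ge R-L+1$, the other big players have total weight

$$W-b\le2L-m-2=m-2d.$$

Also $\min(b,L)=L-y$. Hence

$$0\le x\le m-2d-y\le L.$$

In particular, $\varepsilon=d/m$ is at most $\frac12$. Using $\frac ym\ge\frac12-z$, we obtain

$$(m+1)(1-F)=d\Big(1-\frac x{m+2}\Big)\ge d\cdot\frac{2d+y}m\ge m\Big(2\varepsilon^2+\frac\varepsilon2-\varepsilon z\Big).\tag{7}$$

On the other side, $2L-1=2m+1-2d$, so (6) and $\varepsilon\le\frac12$ give

$$(2m+1)\alpha\le\frac m{2(1-\varepsilon)}\le\frac m2\big(1+\varepsilon+2\varepsilon^2\big).$$

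Since $n\le2m+1$ and $\min(R-1,m)=m$, Lemma 3.5 gives $(2m+1)\beta\le2m\big(\frac14-z^2\big)$. Adding the two bounds,

$$(2m+1)(\alpha+\beta)-m\le m\Big(\varepsilon^2+\frac\varepsilon2-2z^2\Big).\tag{8}$$

The right side of (7) minus the right side of (8) equals

$$m\big(\varepsilon^2-\varepsilon z+2z^2\big)=m\Big(\big(\varepsilon-\tfrac z2\big)^2+\tfrac74z^2\Big)\ge0.$$

This proves (5). $\square$
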